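\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RGG}{{\rm RGG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Two Cops Suffice on Random Geometric Graphs\\ in the Connectivity Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the radius above which two cops can catch a robber on a random geometric graph. The graph $\RGG(n,r)$ has $n$ uniform random points of the unit square as its vertices, and joins two of them when their distance is at most $r$. Beveridge, Dudek, Frieze and M\"uller showed in 2012 that two cops win when $r\ge K(\log n/n)^{1/4}$, and left open whether this bound is tight. It requires an average degree above $\sqrt n$, whereas the graph is connected at logarithmic degree.

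We prove that two cops win with high probability as soon as $r\ge K(\log n/n)^{1/2}$, and that they need only $O(1/r)$ rounds. The order of this radius is optimal, even if the game is played on the giant component: when the average degree lies between a large constant and a small multiple of $\log n$, that component requires three cops.

The proof uses a property that also appears in the connectivity of random annulus graphs, namely that every vertex has a long edge leading towards a pole. We show that such an edge can be chosen on an exact shortest path. A cop who uses these edges does not accumulate the errors that limit the earlier strategy.
\end{abstract}

\section{Introduction}
Random geometric graphs, introduced by Gilbert \cite{gilbert}, are the basic model of a spatial network. In $\RGG(n,r)$ we place $n$ independent uniform points in the unit square and join the pairs at distance at most $r$. The graph becomes connected when $\pi nr^2$, which is essentially the average degree, reaches $\log n$ \cite{penrose}. We call the range $nr^2=\Theta(\log n)$ the connectivity regime.

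\paragraph{Cops and Robbers.} In this game some cops, and then a robber, choose vertices of a graph $G$. The two sides take turns, and in a turn each piece may stay or move along an edge. All positions are visible. The cops win if one of them reaches the vertex of the robber, and the least number of cops that can force a win is the \emph{cop number} $c(G)$. The game with one cop is due to Nowakowski and Winkler \cite{nw} and Quilliot \cite{quilliot}. Aigner and Fromme \cite{af} introduced the cop number and proved that it is at most $3$ for connected planar graphs.

\paragraph{The Game on Random Geometric Graphs.} Beveridge, Dudek, Frieze and M\"uller \cite{bdfm} proved that $c(G)\le 9$ for every connected geometric graph in the plane, and gave an example with $c(G)=3$. For $G=\RGG(n,r)$ they showed that, with high probability,
\begin{align*}
c(G)\le 2 &\quad\text{if } r\ge K_1(\log n/n)^{1/4},\\
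c(G)=1 &\quad\text{if } r\ge K_2(\log n/n)^{1/5},\\
c(G)\ge 2 &\quad\text{if } r\le K_3\log n/\sqrt n,
\end{align*}
where $K_1,K_2,K_3$ are positive constants. Alon and Pra\l at \cite{ap} found the second statement independently and extended it to higher dimensions. The tightness of the bounds for several cops was left open in \cite{bdfm}, and to our knowledge the exponent $1/4$ has not been improved since. This leaves out all average degrees between $\log n$ and $\sqrt n$. {\bf Do two cops still win in this range?} We show that they do, all the way down to a constant multiple of the connectivity radius.

The exponent $1/4$ has a simple origin. The strategy of \cite{bdfm} imitates the standard one for a grid: one cop stays below the robber, the other stays to his left, and together they push him into a corner. A cop can only move to a vertex, so each step may miss its target by about $\sqrt{\log n/n}$. The game lasts about $1/r$ rounds, and the total error has to stay below $r$. In the connectivity regime one step can already miss by a constant fraction of $r$. A small loss per step cannot simply be ignored, since in the continuous plane an evader with any speed advantage escapes any finite number of pursuers \cite{lions}.

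\paragraph{Long Edges and Poles.} Galhotra, Mazumdar, Pal and Saha \cite{gmps} studied random annulus graphs, in which only the long edges of a geometric graph are kept. To prove connectivity in higher dimensions they single out a vertex, the pole, and show that every other vertex has a long edge that makes progress towards it. Our scheme is similar, but asks for progress in two metrics at once. We put a pole far outside the square and show that every vertex has an edge of nearly full length that points almost straight at the pole \emph{and} lowers the graph distance to the pole by exactly one. The first property tells us where a cop who follows these edges will be. The second guarantees that the robber never gains on that cop in a race to the pole, however long the race lasts.

The use of shortest paths to keep pace with a robber goes back to \cite{af}. In a geometric graph it is not enough by itself, because the robber may jump over a path without stepping on it. For this reason \cite{bdfm} assigns three cops to each path. We manage with one by tilting the direction of the pole slightly. A robber who runs horizontally soon wastes a step in the race to a tilted pole, and from then on he cannot get around the cop. The cop pays by retreating slowly, and the advance of the other cop more than makes up for this.

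Section~\ref{sec:main} contains the definitions and the results. In Section~\ref{sec:two} we derive the two-cop theorem from two lemmas, whose proofs are given in Sections~\ref{sec:cop} and~\ref{sec:pole}. The lower bound for the giant component is proved in Section~\ref{sec:giant}.

\section{Main Results}\label{sec:main}
Logarithms are natural, and $|\cdot|$ is the Euclidean norm.

\begin{definition}[Random Geometric Graph]
The vertices of $\RGG(n,r)$ are $n$ independent uniform points of $[0,1]^2$. Two distinct vertices $u,v$ are adjacent if and only if $|u-v|\le r$.
\end{definition}

\begin{definition}[Rounds of the Game]
The cops first choose their vertices. In round $1$ the robber chooses any vertex, and then the cops move. In each later round the robber moves and then the cops move. The robber is \emph{caught} in a round if, after his move, he is at or adjacent to the vertex of a cop.
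\end{definition}

Our main result is the following.

\begin{theorem}[Two cops suffice]\label{thm:two}
There is an absolute constant $C$ such that, if $nr^2\ge C\log n$, then with probability $1-o(1)$ two cops can catch the robber on $\RGG(n,r)$ within $13/r+2$ rounds. In particular $c(\RGG(n,r))\le2$.
\end{theorem}

The number of rounds has the optimal order, since the robber can start near a corner that is far from both cops. The order of the radius is optimal as well, since for $nr^2\le\frac14\log n$ the graph has many isolated vertices \cite{penrose}. Our second result shows that disconnection is not the only obstacle.

\begin{theorem}[Three cops are needed at smaller degrees]\label{thm:giant}
There are absolute constants $N_0,c_0>0$ such that, if $N_0\le nr^2\le c_0\log n$, then with probability $1-o(1)$ the graph $\RGG(n,r)$ has a component with more than $n/2$ vertices whose cop number is at least $3$.
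\end{theorem}

Combining Theorem~\ref{thm:two} with the lower bound of \cite{bdfm} quoted in the introduction, we obtain the exact cop number at the lower end of the range.

\begin{corollary}
If $\sqrt{C\log n/n}\le r\le K_3\log n/\sqrt n$, then $c(\RGG(n,r))=2$ with probability $1-o(1)$.
\end{corollary}

We have not optimized the constants, and our results do not determine the cop number for $c_0\log n<nr^2<C\log n$. The argument is specific to the plane.

\section{Two Cops on Random Geometric Graphs: Proof of Theorem~\ref{thm:two}}\label{sec:two}
We rescale so that the connection radius is $1$. The square becomes $Q=[-D/2,D/2]^2$ with $D=1/r$, and the density of points becomes $N=nr^2$. We may assume $D\ge1/2$, and hence $N\le4n$, since otherwise the graph is complete.

Let $P$ be a Poisson process of intensity $N$ on the \emph{whole plane}. Join two points of $P$ when their distance is at most $1$, and write $d(\cdot,\cdot)$ for the distance in this graph. The game is played on the subgraph induced by $V=P\cap Q$. The points outside $Q$ only help the cops to choose their moves. Conditioned on $|V|=n$, the graph on $V$ is $\RGG(n,r)$. This event has probability $\Theta(n^{-1/2})$, so it is enough to prove our statements for $P$ with failure probability $o(n^{-1/2})$.

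Throughout the paper we fix
\[
\delta=10^{-3},\qquad \gamma=\delta^3,\qquad s=\gamma^2 .
\]
Let $Q^+$ be the square of side $D+2\delta^{-3}$ concentric with $Q$, and let $\mathcal E$ be the set of the eight unit vectors $(\pm\cos\delta,\pm\sin\delta)$ and $(\pm\sin\delta,\pm\cos\delta)$. We write $x(p),y(p)$ for the coordinates of a point $p$.

\begin{definition}[Density]
The set $P$ is \emph{$\eps$-dense} in a region if every axis-parallel square of side $\eps/2$ inside the region contains a point of $P$.
\end{definition}

\begin{definition}[Pole]\label{def:pole}
A point $p\in P$ is a \emph{pole in direction $e$} if every $v\in P\cap Q^+$ is connected to $p$ and has a neighbor $v^+\in P$ with
\[
d(v^+,p)=d(v,p)-1\qquad\text{and}\qquad |v^+-v-e|\le\gamma .
\]
\end{definition}

The edges $vv^+$ have length in $[1-\gamma,1]$, so they belong to a thin annulus graph. Our first lemma contains all the probability that we need.

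\begin{lemma}\label{lem:poles}
There are absolute constants $0<\eps\le\delta^9$ and $C$ such that the following holds for $C\log n\le N\le4n$. With probability $1-O(n^{-2})$, the set $P$ is $\eps$-dense in $Q^+$ and has a pole in every direction $e\in\mathcal E$.
\end{lemma}

The second lemma is deterministic. It says that a single cop makes progress in every round in which the robber does not run horizontally at almost full speed, and loses very little in the other rounds. Let $R_t$ be the position of the robber in round $t$.

\begin{lemma}\label{lem:cop}
Let $\eps\le\delta^9$. Suppose that $P$ is $\eps$-dense in $Q^+$ and has a pole in every direction $e\in\mathcal E$. Then one cop has a strategy on $V$ with the following property. For all rounds $t$ with $\lfloor D\rfloor+1\le t\le17D$ by the end of which she has not caught the robber, there are numbers $\Phi_t\in[-2D,D]$, and any two consecutive ones satisfy
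\begin{equation}\label{eq:gain}
\Phi_t-\Phi_{t-1}\ \ge\ 1-|x(R_t)-x(R_{t-1})|-4\delta .
\end{equation}
\end{lemma}

We assume the two lemmas for the moment and deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:poles} we may suppose that the hypotheses of Lemma~\ref{lem:cop} hold. They are invariant under exchanging the two coordinates. The first cop follows the strategy of Lemma~\ref{lem:cop}, with numbers $\Phi_t$. The second cop follows it with the coordinates exchanged, with numbers $\Phi'_t$.

A step $(\Delta x,\Delta y)$ of the robber has $|\Delta x|+|\Delta y|\le\sqrt2$. Hence, from round $\lfloor D\rfloor+1$ on, the sum $\Phi_t+\Phi'_t$ grows by at least $2-\sqrt2-8\delta>1/2$ per round. It stays in an interval of length $6D$. So the robber cannot survive a further $\lfloor12D\rfloor+1$ rounds, and he is caught by round $13D+2$. Since $13D+2\le17D$, Lemma~\ref{lem:cop} covers all these rounds.
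\end{proof}

\section{The Giant Component: Proof of Theorem~\ref{thm:giant}}\label{sec:giant}
We use three known results.
\begin{enumerate}
\item There is a finite connected geometric graph $H$ in the plane with $c(H)=3$ \cite[Section 3]{bdfm}.
\item If $H$ is a retract of a connected graph $G$, then $c(H)\le c(G)$ \cite{bi}. This applies when $H$ is an induced subgraph in which only one vertex $h$ has neighbors outside $H$, since we can map everything outside $H$ to $h$.
\item There are $p_0<1$ and $c_1>0$ such that site percolation with parameter at least $p_0$ on an $m\times m$ grid has an open cluster of at least $0.9m^2$ sites with probability at least $1-e^{-c_1m}$, for all large $m$ \cite{dp}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
We keep the scaling and the process $P$ of Section~\ref{sec:two}. Shrink a drawing of $H$ slightly and rotate it, so that the graph is unchanged, no distance equals $1$, and there is a unique rightmost vertex $h$. Choose $\beta\in(0,0.1)$ such that all other vertices have first coordinate at most $x(h)-2\beta$. Put the drawing in an open square of integer side $K$, the \emph{hole}, at distance more than $2$ from its boundary. Add all the points $h+(1-\beta+0.6i,0)$, $i=0,1,\dots$, that lie in the hole. They form a path that is attached to $H$ only at $h$ and ends within $0.6$ of the boundary.

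Around each point of this configuration draw a disc of the same radius, less than $0.1$. We take the radius so small that the discs are disjoint and lie in the hole, and that moving the points inside their discs does not change the graph. Call the hole \emph{successful} if each disc contains exactly one point of $P$ and the rest of the hole contains none. For $N_0$ large, this has probability at least $e^{-NK^2}$.

Place in $Q$ an $m\times m$ array of blocks of side $10K$, where $m=\lfloor D/(10K)\rfloor=\Omega(\sqrt{n/\log n})$. Each block consists of a copy of the hole at its center and a \emph{frame}, which we cut into cells of side $0.1$. A block is open if every cell of its frame contains at least $0.9$ times its expected number of points. The blocks are open independently, with probability at least $p_0$ when $N_0$ is large. So, except with probability $e^{-c_1m}$, there is an open cluster of at least $0.9m^2$ blocks. The points in the frames of this cluster belong to one component of the graph on $V$, and their number is at least $(0.9\cdot0.99\cdot0.9-o(1))n>n/2$.

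The holes are independent of the frames and of each other. Take $c_0=1/(2K^2)$. The probability that no hole in the cluster is successful is then at most $\exp(-0.9m^2n^{-1/2})=o(n^{-1})$. In a successful hole, the end of the path is adjacent to the points in the nearest cell of the frame. The large component therefore contains an induced copy of $H$ that is attached to the rest only at $h$, and its cop number is at least $3$. Conditioning on $|V|=n$ completes the proof.
\end{proof}

\section{The Strategy of One Cop: Details}\label{sec:cop}
In this section we prove Lemma~\ref{lem:cop}, and we assume its hypotheses throughout. By density, every point of $Q$ is within $\eps$ of $V$, and every point of $Q^+$ is within $\eps$ of $P\cap Q^+$.

\subsection{Two properties of a pole}
Let $e=(\cos\delta,-\sin\delta)$, let $p$ be a pole in direction $e$, and put $\varphi(v)=d(v,p)$. The function $\varphi$ takes integer values and changes by at most $1$ along an edge. We first show that it cannot increase in any direction that makes an angle slightly less than $\pi/2$ with $e$. It will be important that this holds at arbitrarily short distances.

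\begin{lemma}\label{lem:cone}
If $v,w\in P\cap Q^+$ and $\ip{w-v}{e}\ge3\gamma|w-v|$, then $\varphi(w)\le\varphi(v)$. Consequently, if $\varphi(v)<\varphi(w)$, then the angle between $w-v$ and $e$ exceeds $\pi/2-4\gamma$.
\end{lemma}
\begin{proof}
Suppose first that $|w-v|\le2\gamma$, and assume only that $\ip{w-v}{e}\ge2\gamma|w-v|$. Then
\[
\ip{w-v}{v^+-v}\ \ge\ \gamma|w-v|\ \ge\ |w-v|^2/2 ,
\]
so $|w-v^+|\le|v-v^+|\le1$. Hence $\varphi(w)\le\varphi(v^+)+1=\varphi(v)$.

If $|w-v|>2\gamma$, cut the segment $vw$ into pieces with lengths in $[\gamma/2,\gamma]$, and replace each division point by a point of $P\cap Q^+$ within distance $\eps$. The unit vector along each piece changes by at most $8\eps/\gamma\le\gamma$, so the first case applies to every piece.
\end{proof}

Next we show that a horizontal run cannot bring the robber closer to the pole in every step. This is where the tilt of $e$ is first used. Put $J=8\delta^{-2}$.

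\begin{lemma}\label{lem:slip}
There are no vertices $v_0,\dots,v_J\in V$ such that $|v_i-v_{i-1}-(1,0)|\le3\gamma$ and $\varphi(v_i)<\varphi(v_{i-1})$ for all $1\le i\le J$.
\end{lemma}
\begin{proof}
Suppose that there are such vertices. Then $\varphi(v_J)\le\varphi(v_0)-J$. Let $q$ be obtained from $v_0$ by applying the map $v\mapsto v^+$ exactly $J-1$ times. All the iterates lie in $Q^+$, and $\varphi(q)=\varphi(v_0)-J+1>\varphi(v_J)$. On the other hand,
\[
\ip{q-v_J}{e}\ \ge\ J-1-J\cos\delta-4\gamma J\ \ge\ J(\delta^2/3-4\delta^3)-1\ >\ 1,
\]
while $3\gamma|q-v_J|\le9\gamma J<1$. This contradicts Lemma~\ref{lem:cone}.
\end{proof}

\subsection{The rules}
We use the following notation for one round. The cop is at $A$, and the robber moves from $R$ to $R'$. The cop then moves to $A'$. Put
\[
w=(\sigma,\ell)=R-A,\qquad z=(a,b)=R'-A,\qquad w'=(\sigma',\ell')=R'-A'.
\]
If $|z|\le1$, the robber is caught, so we always assume $|z|>1$. As $|z-w|\le1<|z|$, we have
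\begin{equation}\label{eq:escape}
2\ip zw>|w|^2 .
\end{equation}
If $q\in Q$ and $|q-A|\le1$, the cop can move to a vertex within $2\eps$ of $q$. Indeed, she can shift $q$ by $\eps$ towards $A$ and take a vertex within $\eps$ of the result, or stay put if $|q-A|\le\eps$. We then say that she \emph{aims at} $q$.

\paragraph{The opening.} The cop starts within $\eps$ of the origin. During the opening she is always within $\eps$ of a point $(i/2,0)\in Q$ with $i$ an integer. As long as $|a|>1-s$, she moves to the next such point on the side of the robber. If, say, $a>1-s$, then $\sigma'>1/3$, and so $a>-2/3$ in the next round. Thus she always moves in the same direction, and she does so at most $\lfloor D\rfloor$ times.

Hence $|a|\le1-s$ in some round $t_0\le\lfloor D\rfloor+1$, and the opening ends at the first such round. There $b\ne0$, because $|z|>1$. The hypotheses of Lemma~\ref{lem:cop} are invariant under reflection in either axis. Reflecting the second coordinate once and for all, we may assume that $b>0$ in round $t_0$.

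\paragraph{The main phase.} From round $t_0$ on, the cop uses the first of the following rules that applies.
\begin{description}
\item[Rule 1 (align).] If $|a|\le1-s$ and $b>0$, aim at $A+\big(a,\frac{1-|a|}2\big)$.
\item[Rule 2 (run to the pole).] If $\varphi(A)\le\varphi(R')$, move to $A^+$.
\item[Rule 3 (copy the robber).] Aim at $A+(R'-R)-(2s,0)$ if Rule 1 was used in the previous round, and at $A+(R'-R)$ otherwise.
\end{description}
A \emph{chase} is a maximal sequence of consecutive rounds of the main phase in which Rule 1 does not apply. Rules 2 and 3 are written for a chase that has $a\ge0$ in its first round. If $a<0$ in that round, the cop uses their mirror images, with the pole in direction $(-\cos\delta,-\sin\delta)$, until the chase ends. By symmetry we only analyze chases of the first kind.

\subsection{Analysis of the rules}
Write $\arg w\in(-\pi,\pi]$ for the polar angle of $w$, so that $\arg e=-\delta$. We call the position $(A,R)$ at the end of a round
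\begin{itemize}
\item \emph{aligned} if $|\sigma|\le2\eps$ and $\ell\ge1.3\gamma$;
\item \emph{$j$-trailing}, where $1\le j\le J$, if $|\sigma-2s|\le2(j+1)\eps$ and $\ell\ge1.3\gamma-2j\eps$;
\item \emph{locked} if $\varphi(A)<\varphi(R)$, $\ \frac\pi2-\delta-4\gamma\le\arg w<\frac\pi2$, and at least one of $\sigma\ge s$ and $\arg w\le\frac\pi2-\frac\delta3$ holds.
\end{itemize}
Since $2(J+1)\eps\le s/10$, aligned and trailing positions satisfy
\begin{equation}\label{eq:near}
|\sigma|\le2.1s\qquad\text{and}\qquad\ell\ge1.2\gamma ,
\end{equation}
and trailing positions also satisfy $\sigma\ge1.9s$.

\begin{lemma}\label{lem:inv}
In every round $t$ with $t_0\le t\le17D$ in which the robber is not caught, the prescribed move is legal. The position is aligned after Rule 1, locked after Rule 2, and $j$-trailing after the $j$th consecutive use of Rule 3, where always $j<J$. A move under Rule 2 or 3 satisfies $|A'-A-(1,0)|\le\delta+\gamma$.
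\end{lemma}
\begin{proof}
We use induction on $t$. No earlier move of the main phase has lowered the cop by more than $2\delta$. Hence $y(A)\ge-\eps-34\delta D>-D/2+2\delta$, and the bottom side of $Q$ does not obstruct any of the moves below.

\medskip\noindent\emph{Case 1: Rule 1 applies.} This case includes round $t_0$. Put $\lambda=1-|a|\in[s,1]$. As $|z|>1$ and $b>0$, we have $b>\sqrt{\lambda(2-\lambda)}$. The function $\sqrt{\lambda(2-\lambda)}-\lambda/2$ is concave and is at least $1.4\gamma$ at both ends of $[s,1]$. So the target lies directly below $R'$, at distance at least $1.4\gamma$, and it is higher than $A$. It therefore belongs to $Q$. It is within distance $1$ of $A$, because $|a|+\lambda/2\le1$. The move is legal and the new position is aligned.

\medskip\noindent\emph{Case 2: Rule 1 does not apply, and the position is aligned or trailing.} We claim that $a>1-s$. If $|a|\le1-s$, then $b\le0$, and so $b<-\sqrt{2s-s^2}<-1.4\gamma$. By \eqref{eq:near},
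\[
2\ip zw\ \le\ 4.2s-2\cdot1.4\cdot1.2\,s\ =\ 0.84s\ <\ 1.44s\ \le\ |w|^2,
\]
which contradicts \eqref{eq:escape}. Thus $|a|>1-s$. If the position is aligned, a chase begins, and $a\ge0$ by our convention. If it is trailing, then $a\ge\sigma-1>-1+s$. The claim follows.

If Rule 2 applies, we continue with Step A below. Suppose that it does not, so that $\varphi(R')<\varphi(A)$. The step of the robber has length at most $1$ and first coordinate $a-\sigma\ge1-3.1s$. Hence
\begin{equation}\label{eq:flat}
|R'-R-(1,0)|\le\sqrt{6.2s}\le3\gamma .
\end{equation}
The target of Rule 3 is therefore within distance $1$ of $A$. It lies to the right of $A$, to the left of and below $R'$, and at most $3\gamma$ below $A$, so it belongs to $Q$. The move is legal, and $|A'-A-(1,0)|\le3\gamma+2s+2\eps\le\delta$. An aligned position becomes $1$-trailing, and a $j$-trailing position becomes $(j+1)$-trailing.

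It remains to bound $j$. By \eqref{eq:near} we have $|\sigma|\le2\gamma\ell$, and so
\[
\ip{A-R}{e}=\ell\sin\delta-\sigma\cos\delta\ \ge\ \delta\ell/2\ \ge\ 3\gamma|w| .
\]
Lemma~\ref{lem:cone} gives $\varphi(A)\le\varphi(R)$, and thus $\varphi(R')<\varphi(R)$. This inequality and \eqref{eq:flat} hold at every use of Rule 3, since Case 3 shows that the rule is never used from a locked position. By Lemma~\ref{lem:slip}, Rule 3 is not used $J$ times in a row.

\medskip\noindent\emph{Case 3: Rule 1 does not apply, and the position is locked.} Here $\varphi(R')\ge\varphi(R)-1\ge\varphi(A)$, so Rule 2 applies. Note that $\sigma,\ell>0$.

We claim that $a\ge-1+s$. This is clear if $\sigma\ge s$. Otherwise $\arg w\le\pi/2-\delta/3$, so $\ell\le3\sigma/\delta<3s/\delta$. If $a<-1+s$, then $|z-w|\le1$ forces $|b-\ell|\le2\gamma$, and hence $b\le3\gamma$. But then $\ip zw\le-\sigma/2+9\gamma\sigma/\delta<0$, which contradicts \eqref{eq:escape}.

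As Rule 1 does not apply, two possibilities remain. Either $a>1-s$, which is treated in Step A, or $|a|\le1-s$ and $b\le0$, which is treated in Step B.

\medskip\noindent\emph{The move under Rule 2.} Put $g=A^+-A$, so that $w'=z-g$, $|g|\le1$ and $|g-e|\le\gamma$. In particular $|g-(1,0)|\le\delta+\gamma$. We do not know yet that $A^+\in Q$, but certainly $A^+\in P\cap Q^+$. Since $\varphi(A^+)=\varphi(A)-1<\varphi(R')$, we have $w'\ne0$, and Lemma~\ref{lem:cone} gives
\begin{equation}\label{eq:angle}
\angle(w',e)>\pi/2-4\gamma .
\end{equation}

\medskip\noindent\emph{Step A: $a>1-s$.} Then $\sigma'\ge1-s-\cos\delta-\gamma\ge s$, and so $|\arg w'|<\pi/2$. Every direction with argument in $(-\pi/2,\pi/2-\delta-4\gamma]$ makes an angle of at most $\pi/2-4\gamma$ with $e$. By \eqref{eq:angle} we get $\arg w'>\pi/2-\delta-4\gamma$, and the new position is locked.

\medskip\noindent\emph{Step B: the position is locked, $|a|\le1-s$ and $b\le0$.} From $\ip zw>0$ and $b\le0$ we get $-\delta-4\gamma<\arg z\le0$. Since $a\le1$, it follows that $1<|z|\le1+3\delta^2$. Hence $|z-e|\le\delta+3\delta^2$ and $|w'|\le1.1\delta$. Next, $|w'+g|=|z|>|g|$ gives $\ip{w'}{g}>-|w'|^2/2$, and therefore $\ip{w'}{e}>-(0.55\delta+\gamma)|w'|$. So $\angle(w',e)\le\pi/2+0.6\delta$. Together with \eqref{eq:angle}, this shows that
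\[
\arg w'\in\Big[\frac\pi2-\delta-4\gamma,\ \frac\pi2-0.4\delta\Big]
\qquad\text{or}\qquad
\Big|\arg w'+\frac\pi2\Big|\le2\delta .
\]
The second alternative would mean that the robber has passed below the cop. To exclude it, observe that $\varphi(A^+)\le\varphi(R)-2$, so that $A^+$ and $R$ are not adjacent. Thus $|w-g|>1\ge|g|$, which says that $2\ip gw<|w|^2$. Subtracting this from \eqref{eq:escape} gives $\ip{w'}{w}>0$. As $\arg w$ is within $2\delta$ of $\pi/2$, the first alternative holds, and the new position is locked.

\medskip
In both steps $\sigma'>0$. Hence $x(A)<x(A^+)<x(R')$, and also $y(A)-2\delta\le y(A^+)<y(A)$. So $A^+\in Q$, and the move is legal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cop}]
Let $A_t$ be the position of the cop at the end of round $t$. For $t\ge t_0$ put
\[
\Phi_t=2y(A_t)-|x(R_t)-x(A_t)|\ \in[-2D,D].
\]
Consider a round $t>t_0$, and let $\Delta=|x(R_t)-x(R_{t-1})|$, so that $|a|\le|\sigma|+\Delta$. Under Rule 1,
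\[
\Phi_t-\Phi_{t-1}\ \ge\ (1-|a|)-4\eps-2\eps+|\sigma|\ \ge\ 1-\Delta-6\eps .
\]
Under Rule 2 or 3, write $A'-A=(g_1,g_2)$. By Lemma~\ref{lem:inv} we have $\sigma'=a-g_1>0$, and
\[
\Phi_t-\Phi_{t-1}\ =\ 2g_2+g_1-a+|\sigma|\ \ge\ 1-3(\delta+\gamma)-\Delta .
\]
In both cases \eqref{eq:gain} follows.
\end{proof}

\section{Long Edges Towards a Pole: Details}\label{sec:pole}
In this section we prove Lemma~\ref{lem:poles}. The plan is to show that the direction of a shortest path changes by a summable amount from one scale to the next. This method is due to Newman \cite{newman}, and Howard and Newman \cite{hn} applied it to first-passage percolation on a Poisson process. Here we need it from every vertex at once, and down to the scale of a single edge.

Fix an absolute constant $L_0\ge10$ so large that
\begin{equation}\label{eq:L0}
100\sum_{i\ge0}\big((3/2)^iL_0\big)^{-1/16}\le\gamma/4 ,
\end{equation}
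and put $\eps=\min\{\delta^9,\gamma^2/(16L_0)\}$ and $C=160/\eps^2$. We assume that $C\log n\le N\le4n$ and that $n$ is large. Let $B(\rho)$ be the disc of radius $\rho$ around the origin.

Let $\mathcal D$ be the event that $P$ is $\eps$-dense in $B(2000n)$. Every axis-parallel square of side $\eps/2$ contains a cell of a fixed grid of side $\eps/4$. There are $O(n^2)$ relevant cells, and each is empty with probability $e^{-N\eps^2/16}\le n^{-10}$. So $\Pr(\mathcal D)=1-O(n^{-8})$.

On $\mathcal D$, any $u,v\in P\cap B(100n)$ are joined by a \emph{straight path}. To obtain it, mark points on the segment $uv$ at spacing $1-2\eps$, starting from $u$, and replace each interior mark by a point of $P$ within distance $\eps$. This gives
\begin{equation}\label{eq:straight}
|u-v|\ \le\ d(u,v)\ \le\ \big\lceil|u-v|/(1-2\eps)\big\rceil .
\end{equation}

We take union bounds over pairs of points of $P\cap B(100n)$ by means of the Mecke formula \cite[Theorem 1.6]{penrose}. The expected number of such pairs is $O(N^2n^4)=O(n^6)$.

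\subsection{Graph distance at short range}
The relative error in \eqref{eq:straight} does not decrease with the distance. At polylogarithmic distances we improve it by greedy routing. Related estimates can be found in \cite{dmpp}.

\begin{lemma}\label{lem:short}
With probability $1-O(n^{-2})$, the following holds for all positive integers $k\le\log^4n$ and all $u,v\in P\cap B(10n)$. If $|u-v|\le k-11k^{7/8}$, then $d(u,v)<k$.
\end{lemma}
\begin{proof}
Fix $k$ and two points $u,v\in B(10n)$ satisfying the inequality, which forces $k>2$. Add $u,v$ to $P$. We construct points $u_0=u,u_1,\dots$ and write $\rho_i=|u_i-v|$. We stop when $\rho_i\le1$. Otherwise, let $f$ be the unit vector from $u_i$ towards $v$, and consider the closed discs with radius $\xi$ and center $u_i+(1-\xi)f$, for $0\le\xi\le1/5$. They increase with $\xi$ and lie within distance $1$ of $u_i$. Let $\xi_i$ be the least $\xi$ for which the disc contains a point of $P$, and let $u_{i+1}$ be that point. If there is no such $\xi$, we abandon the construction. This does not happen on $\mathcal D$.

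The points of the $i$th disc have distance to $v$ in $[\rho_i-1,\rho_i-1+2\xi_i]$. In particular $\rho_{i+1}\le\rho_i-1+2\xi_i$. All later discs lie within distance $\rho_{i+1}-3/5\le\rho_i-6/5$ of $v$. Hence every step explores a region that is disjoint from those explored before, and that contains neither $u$ nor $v$. The variables $\pi N\xi_i^2$, as long as they are defined, can therefore be coupled to agree with independent exponential variables of mean $1$.

A sum of $k$ such variables exceeds $2k+40\log n$ with probability at most $2^ke^{-k-20\log n}\le n^{-20}$. Outside this event, the Cauchy--Schwarz inequality gives
\[
\sum_{i<k}\xi_i\ \le\ \sqrt{\frac{k(2k+40\log n)}{\pi N}}\ \le\ \frac{k}{\sqrt{\log n}}+4\sqrt k\ \le\ 5k^{7/8},
\]
where we used $N\ge\log n$ and $k^{1/8}\le\sqrt{\log n}$. If the construction reaches $u_{k-2}$, then
\[
\rho_{k-2}\le|u-v|-(k-2)+10k^{7/8}\le2-k^{7/8}\le1 .
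\]
So it stops at some $i\le k-2$, and $d(u,v)\le k-1$. A union bound over $k,u,v$ completes the proof.
\end{proof}

\subsection{Graph distance at long range}
We use the following standard form of Talagrand's inequality \cite{talagrand}, \cite[Corollary 4.7]{ledoux}. Let $F$ be a function of finitely many independent variables $\omega_i$. Suppose that for each $\omega$ there are weights $\alpha_i\ge0$ with $\sum_i\alpha_i^2\le\kappa$ such that $F(\omega')\le F(\omega)+\sum_{i:\,\omega_i'\ne\omega_i}\alpha_i$ for all $\omega'$. Then $F$ differs from its median by $t$ or more with probability at most $4e^{-t^2/(4\kappa)}$.

\begin{lemma}\label{lem:long}
There is a deterministic function $M$ on $[1,\infty)$, depending on $N$, such that $|M(L)-M(L')|\le3$ whenever $|L-L'|\le1$, and such that with probability $1-O(n^{-2})$,
\[
\big|d(u,v)-M(|u-v|)\big|\le\sqrt{|u-v|}\,\log n
\]
for all $u,v\in P\cap B(100n)$ with $|u-v|\ge1$.
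\end{lemma}
\begin{proof}
For $u,v\in\reals^2$, consider all sequences $u=u_0,\dots,u_m=v$ of points of the plane in which consecutive points are at distance at most $1$. The cost of a sequence is $m$ plus twice the number of its interior points that are not in $P$. Let $T(u,v)$ be the least cost. Its distribution depends only on $L=|u-v|$, and we let $M(L)$ be its smallest median. Moving $v$ by at most $1$ changes $T(u,v)$ by at most $3$, which gives the first assertion.

For $L\ge1$ we always have $T(u,v)\le3\lceil L\rceil\le6L$. Cut the plane into cells of side $1/2$. Then $T(u,v)$ is a function of the restrictions of $P$ to finitely many cells. An optimal sequence has interior points in at most $6L$ cells. It has at most two points in any one cell, as otherwise it could be shortened. So changing $P$ in one of these cells raises the cost of this sequence by at most $4$, and changes elsewhere do not affect it. Talagrand's inequality with $\kappa=96L$ gives
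\[
\Pr\big(|T(u,v)-M(L)|\ge\sqrt L\log n\big)\le4\exp(-\log^2n/384).
\]
Adding $u$ and $v$ to $P$ does not change $T(u,v)$, so we may take a union bound over all pairs.

Finally, on $\mathcal D$ we have $T(u,v)=d(u,v)$ for all the pairs in the lemma. Indeed, an optimal sequence stays in $B(1300n)$. If it had an interior point $u_i\notin P$, we could replace $u_i$ by two points of $P$ close to the trisection points of the segment $u_{i-1}u_{i+1}$. This would lower the cost by $1$.
\end{proof}

Together, the last two lemmas show that graph distance is almost an increasing function of Euclidean distance, at every scale.

\begin{lemma}\label{lem:mono}
With probability $1-O(n^{-2})$, the following holds for all $u,v,u',v'\in P\cap B(10n)$. If $d(u,v)=k\ge1$ and $|u'-v'|\le|u-v|-11k^{7/8}$, then $d(u',v')<k$.
\end{lemma}
\begin{proof}
Assume $\mathcal D$ and the conclusions of Lemmas~\ref{lem:short} and~\ref{lem:long}. Since $|u-v|\le k$, the case $k\le\log^4n$ follows from Lemma~\ref{lem:short}.

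Let $k>\log^4n$ and $L=|u'-v'|$. We may assume $L>1$. By \eqref{eq:straight}, a shortest path from $u$ to $v$ lies in $B(100n)$. Let $q$ be its first vertex with $|q-u|\ge L$. Then $|q-u|\le\min\{L+1,k\}$, and $d(q,v)\ge|q-v|\ge11k^{7/8}-1$. Applying Lemma~\ref{lem:long} to the pairs $u',v'$ and $u,q$, we obtain
\[
d(u',v')\ \le\ d(u,q)+3+2\sqrt k\log n\ \le\ k-11k^{7/8}+4+2k^{3/4}\ <\ k .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poles}}
\begin{proof}
Assume $\mathcal D$ and the conclusion of Lemma~\ref{lem:mono}. As $D\le\sqrt n$, we have $Q^+\subset B(2\sqrt n)$, and so $P$ is $\eps$-dense in $Q^+$. Given $e\in\mathcal E$, choose $p\in P$ within distance $\eps$ of the point $ne$. We show that $p$ is a pole in direction $e$.

Let $v\in P\cap Q^+$, and let $v=v_0,v_1,\dots,v_m=p$ be a shortest path. By \eqref{eq:straight} we have $n/2\le m\le2n$, so the path lies in $B(3n)$. Let $f_k$ be the unit vector along $v_k-v$. For large $n$ we have $|f_m-e|\le\gamma/4$.

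\medskip\noindent\emph{From one scale to the next.} Let $3\le k\le m$ and $k'=\lceil k/2\rceil$. Put $X=v_{k'}-v$, $Y=v_k-v_{k'}$ and $\Lambda=|X+Y|$. By \eqref{eq:straight}, $k/2\le\Lambda\le k$. We claim that
\begin{equation}\label{eq:halves}
\max\{|X|,|Y|\}\le\Lambda/2+12k^{7/8}.
\end{equation}
Choose $q\in P$ within distance $\eps$ of the midpoint of $v$ and $v_k$. Each of $X,Y$ joins two vertices at graph distance at most $k'$. If \eqref{eq:halves} failed, Lemma~\ref{lem:mono} would therefore give $d(v,q)\le k'-1$ and $d(q,v_k)\le k'-1$. Then $d(v,v_k)\le2k'-2<k$, a contradiction.

By \eqref{eq:halves} and the parallelogram law,
\[
|X-Y|^2=2|X|^2+2|Y|^2-\Lambda^2\le48k^{15/8}+576k^{7/4}\le625k^{15/8}.
\]
Now $f_{k'}$ and $f_k$ are the unit vectors along $2X$ and $X+Y$, and these two vectors differ by $X-Y$. Hence
\[
|f_{k'}-f_k|\le2|X-Y|/\Lambda\le100k^{-1/16}.
\]
Start from $k=m$, and replace $k$ by $\lceil k/2\rceil$ until a value $L\le L_0$ is reached. Then $L>L_0/2\ge5$. Each replacement divides $k$ by at least $3/2$, so \eqref{eq:L0} gives $|f_L-f_m|\le\gamma/4$. Therefore
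\begin{equation}\label{eq:dir}
|f_L-e|\le\gamma/2 .
\end{equation}

\medskip\noindent\emph{The first edge.} The edge $vv_1$ need not point in direction $f_L$, because the path may have length to spare. In that case we replace it.

Suppose first that $|v_L-v|>L(1-2\eps)$. The $L-1$ edges from $v_1$ to $v_L$ have length at most $1$ each, so $\ip{v_1-v}{f_L}>1-2L\eps$. Hence $|v_1-v-f_L|^2\le4L\eps\le\gamma^2/4$, and we take $v^+=v_1$.

Suppose next that $|v_L-v|\le L(1-2\eps)$. Then the straight path from $v$ to $v_L$ has at most $L$ edges, so it is also the beginning of a shortest path from $v$ to $p$. Since $|v_L-v|\ge L/2>1$, its second vertex lies within $3\eps\le\gamma/2$ of $v+f_L$. We take this vertex as $v^+$.

In both cases $v^+$ is a neighbor of $v$ with $d(v^+,p)=d(v,p)-1$, and \eqref{eq:dir} gives $|v^+-v-e|\le\gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{lions} M.~Abrahamsen, J.~Holm, E.~Rotenberg, and C.~Wulff-Nilsen. Best laid plans of lions and men. In {\em 33rd International Symposium on Computational Geometry}, 2017.
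\bibitem{af} M.~Aigner and M.~Fromme. A game of cops and robbers. {\em Discrete Appl. Math.}, 8:1--11, 1984.
\bibitem{ap} N.~Alon and P.~Pra\l at. Chasing robbers on random geometric graphs---an alternative approach. {\em Discrete Appl. Math.}, 178:149--152, 2014. arXiv:1401.3313.
\bibitem{bi} A.~Berarducci and B.~Intrigila. On the cop number of a graph. {\em Adv. in Appl. Math.}, 14:389--403, 1993.
\bibitem{bdfm} A.~Beveridge, A.~Dudek, A.~Frieze, and T.~M\"uller. Cops and robbers on geometric graphs. {\em Combin. Probab. Comput.}, 21:816--834, 2012. arXiv:1108.2549.
\bibitem{dp} J.-D. Deuschel and A.~Pisztora. Surface order large deviations for high-density percolation. {\em Probab. Theory Related Fields}, 104:467--482, 1996.
\bibitem{dmpp} J.~D\'iaz, D.~Mitsche, G.~Perarnau, and X.~P\'erez-Gim\'enez. On the relation between graph distance and Euclidean distance in random geometric graphs. {\em Adv. in Appl. Probab.}, 48:848--864, 2016.
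\bibitem{gmps} S.~Galhotra, A.~Mazumdar, S.~Pal, and B.~Saha. Connectivity of random annulus graphs and the geometric block model. In {\em APPROX/RANDOM 2019}, LIPIcs 145, 53:1--53:23. arXiv:1804.05013.
\bibitem{gilbert} E.~N. Gilbert. Random plane networks. {\em J. Soc. Indust. Appl. Math.}, 9:533--543, 1961.
\bibitem{hn} C.~D. Howard and C.~M. Newman. Geodesics and spanning trees for Euclidean first-passage percolation. {\em Ann. Probab.}, 29:577--623, 2001.
\bibitem{ledoux} M.~Ledoux. {\em The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
\bibitem{newman} C.~M. Newman. A surface view of first-passage percolation. In {\em Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, pages 1017--1023. Birkh\"auser, 1995.
\bibitem{nw} R.~Nowakowski and P.~Winkler. Vertex-to-vertex pursuit in a graph. {\em Discrete Math.}, 43:235--239, 1983.
\bibitem{penrose} M.~Penrose. {\em Random Geometric Graphs}. Oxford University Press, 2003.
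\bibitem{quilliot} A.~Quilliot. {\em Jeux et pointes fixes sur les graphes}. Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.
\bibitem{talagrand} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205, 1995.
\end{thebibliography}

\end{document}
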